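# Brauer groups and Tate-Shafarevich groups via corestriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a smooth, proper, geometrically connected curve over a global field, with pairwise coprime local periods. A theorem of González-Avilés compares the Brauer group of a regular model of $C$ with the Tate-Shafarevich group of its Jacobian. We give a short proof of the whole theorem that uses neither the Cassels-Tate pairing nor duality on the model. Only one Brauer class has to be constructed, and we obtain it by corestriction from a Galois extension over which $C$ has a point.

## 0. Introduction

Fix a global field $K$. Let $U$ be a nonempty open subscheme of $\operatorname{Spec}\mathcal O_K$ if $K$ is a number field, and of the smooth complete curve with function field $K$ otherwise. Denote by $S$ the set of primes outside $U$, the archimedean ones included. Let $X$ be a connected regular scheme of dimension 2, proper over $U$, whose generic fiber $C$ is a smooth, geometrically connected curve. Write $g$ for the genus of $C$, $A$ for its Jacobian, and $C_v$ for $C\otimes_KK_v$. Put
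$$\operatorname{Br}(X)'=\operatorname{Ker}\Big[\operatorname{Br}(X)\to\bigoplus_{v\in S}\operatorname{Br}(C_v)\Big].$$

The degrees of the divisors on $C$ form a group $\delta\mathbb Z$. The degrees of the Galois-invariant divisor classes over a separable closure form a group $\delta'\mathbb Z$. The positive integers $\delta$ and $\delta'$ are the *index* and the *period* of $C$. The index $\delta_v$ and period $\delta_v'$ of $C_v$ equal 1 for almost all $v$, and their ratio is always 1 or 2. Let $d$ count the primes at which it is 2. The order of a finite group $T$ is written $[T]$.

The comparison of $\operatorname{Br}(X)$ with the Tate-Shafarevich group $\text{Ш}(A)$ began with Artin and Tate [16, §3] and Grothendieck [10, III, §4]. Milne [12] settled the case of trivial local indices.

**Theorem** (Milne). *Suppose that every $\delta_v$ is 1 and that $0$ is the only infinitely divisible element of $\text{Ш}(A)$. Then $\delta=\delta'$, and $\operatorname{Br}(X)'$ embeds with index $\delta$ in the quotient of $\text{Ш}(A)$ by a subgroup of order $\delta$.*

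Our purpose is to give a simpler proof of the following generalization, which is the main result of [8].

**Main Theorem** (González-Avilés). *Suppose that the $\delta_v'$ are pairwise coprime and that $0$ is the only infinitely divisible element of $\text{Ш}(A)$. Put $e=\max(0,d-1)$. Put $f=1$ if $d\ge1$ and $\delta'/\prod\delta_v'$ is even, and $f=0$ otherwise. Then there is an exact sequence*
$$0\to T_0\to T_1\to\operatorname{Br}(X)'\to\text{Ш}(A)/T_2\to T_3\to0$$
*with finite groups $T_i$ satisfying*
$$[T_0]=\frac{\delta}{\delta'},\qquad[T_1]=2^e,\qquad[T_2]=\frac{\delta'}{\prod\delta_v'},\qquad[T_3]=\frac{\delta'}{2^f\prod\delta_v'}.$$
*Consequently $\operatorname{Br}(X)'$ is finite exactly when $\text{Ш}(A)$ is, and in that case*
$$\delta\delta'\,[\operatorname{Br}(X)']=2^{e+f}\prod(\delta_v')^2\,[\text{Ш}(A)].$$

The difficulty lies in the order of $T_3$. Milne and González-Avilés describe the map onto $T_3$ by cocycles, match it with a cochain formula for the Cassels-Tate pairing, and invoke the nondegeneracy of that pairing. For number fields and trivial local indices, Eriksson and Scharaschkin [6] reach the same pairing through Manin's theorem on torsors.

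Geisser [7] takes another route, which gives an order formula without the coprimality hypothesis. He combines the Cassels-Tate *dual exact sequence* with Saito's duality theorem for arithmetic surfaces [14]. He assumes that $\operatorname{Br}(X)$ is finite, and he loses a power of 2 when $K$ has real primes.

We show that the dual exact sequence is the only global duality theorem needed. Let $L/K$ be a finite Galois extension over which $C$ has a point. A family of local Brauer classes on $C_L$ defines a character of $\operatorname{Pic}(C_L)$. Apart from a term coming from the divisible part of $\text{Ш}(A_L)$, this character is the only obstruction to the family being global. A constant class of invariant $1/\delta'$ at a single prime gives the character $\deg/\delta'$. *By the definition of the period, this character vanishes on the Galois invariants.* The obstruction therefore dies in the Galois coinvariants, and the corestriction of the family is global. This is Proposition 2.3, and the class it produces generates $T_3$. The argument treats real primes and $p$-torsion in characteristic $p$ along with everything else.

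The groups $T_i$ below are those of [8], and Propositions 2.1 and 2.2 are a condensed form of the elementary part of that paper. The comparison of local Brauer classes with characters of the Picard group appears in [15] and [7]. Passing to a field where there is a rational point and then descending is a familiar device for adelic points; see [4, §4] and [3, §6]. We know of no earlier use of it to compute $T_3$.

## 1. Preliminaries

For an abelian group $M$, put $TM=\operatorname{Hom}(\mathbb Q/\mathbb Z,M)$ and $M^*=\operatorname{Hom}(M,\mathbb Q/\mathbb Z)$. Characters of profinite groups, such as $T\text{Ш}(A)$, are taken to be continuous. Let $\Delta$ and $\Delta'$ be the least common multiples of the $\delta_v$ and of the $\delta_v'$. They divide $\delta$ and $\delta'$, respectively.

Let $P$ be the Picard scheme of $C$. Let $F$ be a finite separable extension of $K$ or a completion of one, and let $\delta_F'$ be the period of $C_F$. The degree sequence $0\to A\to P\to\mathbb Z\to0$ and the Hochschild-Serre spectral sequence give the standard exact sequences
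$$0\to\mathbb Z/\delta_F'\mathbb Z\to H^1(F,A)\to H^1(F,P)\to0,\tag{1}$$
$$0\to\operatorname{Pic}(C_F)\to P(F)\xrightarrow{\ \mathrm{ob}\ }\operatorname{Br}(F)\to\operatorname{Br}(C_F)\to H^1(F,P)\to0.\tag{2}$$
The second uses the vanishing of $\operatorname{Br}(C_{F^{\rm sep}})$ [10, III, 5.8] and of $H^3(F,\mathbb G_m)$ (see [13, I.4.21] for global $F$). Classes in the image of $\operatorname{Br}(F)$ are called *constant*.

Evaluation at closed points, followed by corestriction, defines a pairing [2, §6.4]
$$\operatorname{Br}(C_F)\times\operatorname{Pic}(C_F)\to\operatorname{Br}(F),\qquad(b,z)\mapsto b(z).$$
It commutes with extension of $F$, and $c(z)=(\deg z)\,c$ for $c\in\operatorname{Br}(F)$. If $C(F)\ne\emptyset$, then $\operatorname{Pic}(C_F)=P(F)$, and (1) and (2) give an exact sequence
$$0\to\operatorname{Br}(F)\to\operatorname{Br}(C_F)\to H^1(F,A)\to0.\tag{3}$$
A rational point splits (3), but the sequence itself does not depend on a choice of point.

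We quote the following arithmetic results. Here $L$ is a finite separable extension of $K$, and $w$ runs over all its primes.

**(A) Class field theory.** The invariant maps give an exact sequence
$$0\to\operatorname{Br}(L)\to\bigoplus_w\operatorname{Br}(L_w)\to\mathbb Q/\mathbb Z\to0.$$
Corestriction between nonarchimedean local fields preserves invariants.

**(B) Local duality.** Let $F=L_w$.

1. A class $b\in\operatorname{Br}(C_F)$ with $b(z)=0$ for all $z$ is zero. This is due to Lichtenbaum [11] for $p$-adic fields, to Saito [15, Theorem 9.2] in characteristic $p$, and to Witt [17] over $\mathbb R$.
2. If $C(F)\neq\emptyset$, the pairing $H^1(F,A)\times A(F)\to\operatorname{Br}(F)$ induced by evaluation and (3) is Tate's local pairing [11, §4]. Here $A$ is identified with its dual by the canonical autoduality, with a suitable fixed sign. This holds in every characteristic; see Remark 3.3.

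**(C) The dual exact sequence.** Let $N_L$ be the cokernel of $H^1(L,A)\to\bigoplus_wH^1(L_w,A)$. There is a natural exact sequence
$$0\to(T\text{Ш}(A_L))^*\to N_L\to A(L)^*\to0,$$
in which the map to $A(L)^*$ is the sum of Tate's local pairings. This goes back to Cassels and Tate. The version stated, with no finiteness hypothesis and no restriction on the characteristic, is the dual of [9, Main Theorem and sequence (6)]. See [5] for the flat duality used there.

The next two lemmas are known, and we include their short proofs. The first is due to Roquette and Lichtenbaum (see [11]), and the use of Riemann-Roch in it is classical.

**Lemma 1.1.** *Let $I_v=\mathrm{ob}(P(K_v))$ be the kernel of $\operatorname{Br}(K_v)\to\operatorname{Br}(C_v)$.*

(a) *The map $\operatorname{inv}_v$ identifies $I_v$ with $\delta_v^{-1}\mathbb Z/\mathbb Z$.*

(b) *If $y\in P(K_v)$ and $\delta_v\mid\deg y$, then $\delta_v'\,\mathrm{ob}(y)=0$.*

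(c) *If $\delta_v\mid g-1$, then $\delta_v=\delta_v'$. Otherwise $\delta_v=2\delta_v'$.*

*Proof.* By (B1), $I_v$ is the $\delta_v$-torsion subgroup of $\operatorname{Br}(K_v)$. This gives (a), since for archimedean $v$ the index $\delta_v$ divides $[\operatorname{Br}(K_v)]$.

Represent $y\in P(K_v)$ by a line bundle $\mathcal L$ over a finite Galois extension of $K_v$. Lift each element of the Galois group to a semilinear automorphism of $\mathcal L$. These lifts compose up to a scalar 2-cocycle $\lambda$, which represents $\pm\mathrm{ob}(y)$. They also act on the line $\det H^0(\mathcal L)\otimes\det H^1(\mathcal L)^{-1}$, so $\lambda^{\chi(\mathcal L)}$ is a coboundary. By Riemann-Roch,
$$(\deg y)\,\mathrm{ob}(y)=(g-1)\,\mathrm{ob}(y).\tag{4}$$
Fix $x\in P(K_v)$ of degree $\delta_v'$. Applying (4) to $x$, $y$ and $x+y$ gives
$$\delta_v'\,\mathrm{ob}(y)=-(\deg y)\,\mathrm{ob}(x).\tag{5}$$
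Together with (a), this proves (b).

By (5), the element $t=\delta_v'\,\mathrm{ob}(x)$ generates $\delta_v'I_v$, so its order is $\delta_v/\delta_v'$. Taking $y=x$ in (5) gives $2t=0$. If $\delta_v\mid g-1$, then $t=(g-1)\,\mathrm{ob}(x)=0$. Conversely, if $\delta_v=\delta_v'$, the left side of (4) always vanishes, so $g-1$ kills $I_v$. This proves (c). ∎

A canonical divisor shows that $\delta_v\mid2g-2$. Hence (c) gives $\Delta'\mid g-1$ and $\Delta'\mid\Delta\mid2\Delta'$. It also shows that $\Delta\nmid g-1$ when $d\geq1$. Therefore
$$\Delta=\Delta'\ \text{ if }d=0,\qquad\Delta=2\Delta'\ \text{ if }d\ge1.\tag{6}$$

The second lemma, due to Milne [12, Lemma 2.6], is the only place where the model $X$ enters.

**Lemma 1.2.** *A class $b\in\operatorname{Br}(C)$ has image $b_v=0$ in $\operatorname{Br}(C_v)$ for almost all $v$, and*
$$\operatorname{Br}(X)'=\{b\in\operatorname{Br}(C):b_v=0\text{ for all }v\}.$$

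*Proof.* By purity [10, II, §§1–2], $\operatorname{Br}(X)$ and $\operatorname{Br}(C)$ are subgroups of $\operatorname{Br}(K(C))$, and $\operatorname{Br}(X)$ is the intersection of the groups $\operatorname{Br}(\mathcal O_{X,\xi})$ for $\xi$ of codimension 1. By Artin's theorem [10, III, 3.1 and 2.5(b)], $\operatorname{Br}(X\times_U\operatorname{Spec}\mathcal O_v)=0$ for $v\notin S$, where $\mathcal O_v$ is the ring of integers of $K_v$. Thus classes in $\operatorname{Br}(X)$ vanish on $C_v$ for $v\notin S$. Any $b$ extends to $X$ once $U$ is shrunk, which proves the first assertion.

Conversely, suppose that $b_v=0$ for all $v\notin S$. Let $R$ be the local ring of $X$ at a generic point of the fiber over some $v\notin S$. The fraction field $E$ of the completion $\widehat R$ contains both $K(C)$ and $K_v$, so it splits $b$. Represent $b$ by a central simple $K(C)$-algebra $D$, and identify $D\otimes E$ with $M_n(E)$. Then $D\cap M_n(\widehat R)$ is an $R$-order with completion $M_n(\widehat R)$, hence an Azumaya algebra. So $b\in\operatorname{Br}(R)$, and purity gives $b\in\operatorname{Br}(X)$. Imposing the conditions at $S$ finishes the proof. ∎

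## 2. Proof of the Main Theorem

Let $B$ be the group of those $b\in\operatorname{Br}(C)$ for which every $b_v$ is constant. By Lemma 1.2 there are maps
$$\operatorname{Br}(K)\xrightarrow{\ i\ }B\xrightarrow{\ h\ }\bigoplus_v\operatorname{Br}(K_v)/I_v.$$
By Lemma 1.1(a), summing the invariants of $h(b)$ defines a map $\phi\colon B\to\mathbb Q/\Delta^{-1}\mathbb Z$. Put
$$T_0=\operatorname{Ker}i\cong P(K)/\operatorname{Pic}(C),\qquad T_1=\operatorname{Ker}(hi),\qquad T_3=\phi(B).$$
Write $\text{Ш}(P)$ for the kernel of $H^1(K,P)\to\prod_vH^1(K_v,P)$.

**Proposition 2.1.** *We have $[T_1]=(\prod\delta_v)/\Delta$, and there is an exact sequence*
$$0\to T_0\to T_1\to\operatorname{Br}(X)'\to\text{Ш}(P)\to T_3\to0.$$

*Proof.* As for any pair of composable maps, the sequence
$$0\to\operatorname{Ker}i\to\operatorname{Ker}(hi)\to\operatorname{Ker}h\to\operatorname{Coker}i\to\operatorname{Coker}(hi)$$
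is exact. Here $\operatorname{Ker}h=\operatorname{Br}(X)'$ by Lemma 1.2, and $\operatorname{Coker}i=\text{Ш}(P)$ by (2). By (A), $hi$ has the same kernel and cokernel as $\sum\operatorname{inv}_v\colon\bigoplus I_v\to\mathbb Q/\mathbb Z$, whose image is $\Delta^{-1}\mathbb Z/\mathbb Z$. This gives $[T_1]$ and shows that the last arrow is induced by $\phi$. ∎

Each of the two hypotheses of the Main Theorem now has a proposition of its own.

**Proposition 2.2.** *Suppose that the $\delta_v'$ are pairwise coprime.*

(a) *The map $\text{Ш}(A)\to\text{Ш}(P)$ is surjective, and its kernel $T_2$ has order $\delta'/\Delta'$.*

(b) *We have $\operatorname{Pic}(C)=\{y\in P(K):\Delta\mid\deg y\}$. Hence $\delta=\operatorname{lcm}(\delta',\Delta)$ and $[T_0]=\delta/\delta'$.*

*Proof.* (a) By the Chinese remainder theorem, $\mathbb Z/\delta'\mathbb Z\to\prod_v\mathbb Z/\delta_v'\mathbb Z$ is onto, with kernel of order $\delta'/\Delta'$. Apply the snake lemma to the map from (1) over $K$ to the product of the sequences (1) over the $K_v$.

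(b) Degrees of divisors on $C$ are multiples of $\Delta$. Conversely, suppose that $\Delta\mid\deg y$. By Lemma 1.1(b), the local invariants of $\mathrm{ob}(y)$ have pairwise coprime orders. Their sum is zero, so each of them is zero. Thus $\mathrm{ob}(y)=0$ by (A), and $y\in\operatorname{Pic}(C)$.

It follows that $\delta\mathbb Z=\delta'\mathbb Z\cap\Delta\mathbb Z$ and $A(K)\subset\operatorname{Pic}(C)$. The degree therefore identifies $T_0$ with $\delta'\mathbb Z/\delta\mathbb Z$. ∎

**Proposition 2.3.** *Suppose that $0$ is the only infinitely divisible element of $\text{Ш}(A)$, and let $v_0$ be a nonarchimedean prime. Then there is a class $b\in\operatorname{Br}(C)$ such that $b_v=0$ for $v\ne v_0$ and $b_{v_0}$ is the image of the element of $\operatorname{Br}(K_{v_0})$ of invariant $1/\delta'$.*

*Proof.* Choose a finite Galois extension $L/K$, with group $G$, such that $C(L)\neq\emptyset$. Consider the $G$-module
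$$M=\operatorname{Coker}\Big[\operatorname{Br}(C_L)\xrightarrow{\ \mathrm{loc}\ }\bigoplus_w\operatorname{Br}(C_{L_w})\Big].$$
The map lands in the direct sum because it does so on both outer terms of the split sequence (3). By (A), the formula $(b_w)\mapsto\big(z\mapsto\sum_w\operatorname{inv}_wb_w(z)\big)$ defines a $G$-homomorphism $\mathrm{ev}\colon M\to P(L)^*$.

By (3), (A) and (B2), the following diagram of $G$-modules commutes and has exact rows:
$$\begin{array}{ccccccccc}
&&\mathbb Q/\mathbb Z&\longrightarrow&M&\longrightarrow&N_L&\to&0\\
&&\big\|&&\big\downarrow{\scriptstyle\mathrm{ev}}&&\big\downarrow\\
0&\to&\mathbb Q/\mathbb Z&\xrightarrow{\deg^*}&P(L)^*&\longrightarrow&A(L)^*&\to&0.
\end{array}$$
Hence (C) gives an exact sequence of $G$-modules
$$0\to(T\text{Ш}(A_L))^*\to M\xrightarrow{\ \mathrm{ev}\ }P(L)^*\to0.\tag{7}$$

We claim that $(T\text{Ш}(A_L))^G=0$. Let $t\colon\mathbb Q/\mathbb Z\to\text{Ш}(A_L)$ be $G$-invariant. The image of $\mathrm{cor}\circ t$ is a divisible subgroup of $\text{Ш}(A)$, so it is zero. Then $[G]\,t=\mathrm{res}\circ\mathrm{cor}\circ t=0$, and $t=0$ because $\mathbb Q/\mathbb Z$ is divisible.

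Now take $G$-coinvariants in (7). This operation is right exact, and the coinvariants of a dual are the dual of the invariants. Since $P(L)^G=P(K)$, we find that $\mathrm{ev}$ induces an isomorphism
$$M_G\xrightarrow{\ \sim\ }P(K)^*.\tag{8}$$

Choose a prime $w_0$ above $v_0$. Let $c\in\bigoplus_w\operatorname{Br}(C_{L_w})$ be constant of invariant $1/\delta'$ at $w_0$ and zero elsewhere. Then $\mathrm{ev}(c)$ is the character $z\mapsto(\deg z)/\delta'$, which vanishes on $P(K)$ by the definition of $\delta'$. By (8), $c$ has image zero in $M_G$. In other words,
$$c=\mathrm{loc}(b')+\sum_{\sigma\in G}(\sigma-1)c_\sigma$$
for some $b'\in\operatorname{Br}(C_L)$ and $c_\sigma\in\bigoplus_w\operatorname{Br}(C_{L_w})$.

Corestriction along the Galois cover $C_L\to C$ commutes with base change [2, §3.8] and satisfies $\mathrm{cor}\circ\sigma=\mathrm{cor}$. Thus $b=\mathrm{cor}(b')$ has localization $\mathrm{cor}(c)\in\bigoplus_v\operatorname{Br}(C_v)$. By the last assertion of (A), this is the required family. ∎

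**Corollary 2.4.** *Under the hypotheses of the Main Theorem, $T_3=\delta^{-1}\mathbb Z/\Delta^{-1}\mathbb Z$.*

*Proof.* Let $b\in B$, and lift $h(b)$ to $(c_v)\in\bigoplus_v\operatorname{Br}(K_v)$. If $z$ is a divisor of degree $\delta$ on $C$, then
$$\delta\sum_v\operatorname{inv}_vc_v=\sum_v\operatorname{inv}_vb(z)=0$$
by (A). So $T_3\subset\delta^{-1}\mathbb Z/\Delta^{-1}\mathbb Z$. The latter group is generated by $1/\delta'$, because $\delta=\operatorname{lcm}(\delta',\Delta)$. Proposition 2.3 shows that $1/\delta'\in T_3$. ∎

*Proof of the Main Theorem.* Coprimality gives $\Delta'=\prod\delta_v'$. Propositions 2.1 and 2.2 provide the exact sequence and the orders of $T_0$ and $T_2$. By (6) and Corollary 2.4,
$$[T_1]=\frac{2^d\Delta'}{\Delta}=2^e,\qquad[T_3]=\frac{\operatorname{lcm}(\delta',\Delta)}{\Delta}=\frac{\delta'/\Delta'}{\gcd(\delta'/\Delta',\,\Delta/\Delta')}=\frac{\delta'}{2^f\Delta'}.$$
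Since the $T_i$ are finite, $\operatorname{Br}(X)'$ is finite exactly when $\text{Ш}(A)$ is. In that case exactness gives
$$[T_0]\,[T_2]\,[T_3]\,[\operatorname{Br}(X)']=[T_1]\,[\text{Ш}(A)],$$
which is the stated formula. ∎

## 3. Concluding Remarks

**3.1.** Statement (C) is a substantial theorem, and some global duality has to enter. Indeed, if $C$ has genus one and points everywhere locally, then $\phi$ is, up to sign, the Cassels-Tate pairing with the class of $C$ [12, Lemma 2.11]. The formula for $[T_3]$ then expresses the nondegeneracy of that pairing. In the proof above, this nondegeneracy is a consequence and is never assumed. Statement (C) concerns only abelian varieties and involves no pairing on $\text{Ш}$. We apply it only over a field where every period and index of $C$ equals 1.

**3.2.** Proposition 2.3 uses neither the model nor the coprimality hypothesis. It also gives a quick proof of Saito's theorem on divisors of degree one [15], for which see also [1] and [6]. Assume the hypothesis on $\text{Ш}(A)$, and suppose that there are divisors $z_v$ of degree 1 on the $C_v$ with $\sum_v\operatorname{inv}_vb_v(z_v)=0$ for all $b\in B$. Then $\Delta=1$ and $\phi=0$. Hence $\delta'=1$ by Proposition 2.3, and $\delta=1$ by Proposition 2.2(b).

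**3.3.** Since [11] is written for $p$-adic fields, we recall the standard reason why (B2) holds in any characteristic. A point of $C(F)$ normalizes the universal line bundle on $C_F\times A_F$. This bundle defines a morphism $j\colon C_F\to A^t_F$ to the dual abelian variety, whose additive extension to divisors of degree zero is the autoduality.

By the Barsotti-Weil formula, $j$ is an extension of $A$ by $\mathbb G_m$ over $C_F$. Its coboundary gives a map $s\colon H^1(F,A)\to\operatorname{Br}(C_F)$. The fiber of the extension over $a\in A(F^{\rm sep})$ is the $\mathbb G_m$-torsor of class $a$, so $s$ is a section of (3) up to a universal sign. At a closed point $x$, the value $s(\beta)(x)$ is by definition Tate's pairing of $\beta$ with $j(x)$. Every divisor class has a representative with separable residue fields, by Bertini's theorem. Corestricting and summing over such a representative gives (B2).
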